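\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rev}{rev}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Isotonian algebras via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigdeli, Herzog, Hibi, Qureshi and Shikama found the Krull dimension of the isotonian algebra $K[P,Q]$ for all finite posets $P$ and $Q$. We give a short proof of their formula by listing the linear equations satisfied by the exponent vectors of the generators. We also give short proofs of their theorems on normality and on quadratic Gr\"obner bases.
\end{abstract}

\maketitle

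\section*{Introduction}

Let $K$ be a field, and let $P$ and $Q$ be finite nonempty posets. Each order preserving map $\varphi\colon P\to Q$ determines a monomial
\[
u_\varphi=\prod_{p\in P}x_{p,\varphi(p)},
\]
and these monomials generate the \emph{isotonian algebra} $K[P,Q]$. When $Q$ is a chain with two elements, this is the ring which Hibi \cite{Hi} associated in 1987 with the lattice of poset ideals of $P$. Longer chains were considered by Ene, Herzog and Mohammadi \cite{EHM}, and the ideals generated by the $u_\varphi$ by Fl{\o}ystad, Greve and Herzog \cite{FGH}. The general definition of $K[P,Q]$ is due to Bigdeli, Herzog, Hibi, Qureshi and Shikama \cite{BHHQS}. Their main theorem for arbitrary posets, \cite[Theorem 2.1]{BHHQS}, is the formula
\[
\dim K[P,Q]=|P|(|Q|-s)+rs-r+1,
\]
in which $r$ and $s$ count the connected components of $P$ and of $Q$.

The proof in \cite{BHHQS}, the only earlier one known to us, has four stages. It reduces to connected posets by means of tensor products, Segre products and a dimension theorem of Goto and Watanabe. It finds generators of the quotient field by an induction. It discards some of them with the help of a spanning tree of the Hasse diagram of $Q$. Finally, it proves that the remaining ones are independent, using the rank of the incidence matrix of a tree.

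In Theorem~\ref{dimension} we compute the codimension instead. The linear equations satisfied by all exponent vectors can be written down at once, and they depend on $(r-1)+s(|P|-r)$ free parameters. Subtracting this number from $|P||Q|$ gives the formula. Thus there is no transcendence basis to construct or to verify, and no reduction to the connected case. From \cite{BHHQS} we keep one observation, that two isotone maps with values in $\{q<q'\}$ can be made to differ at exactly one prescribed point. Generators differing in one variable are also behind the bound for the analytic spread in \cite[Lemma 4.2]{HQ}, and finding a dimension by listing all valid equations is a familiar method of polyhedral combinatorics.

The last two sections are independent of Theorem~\ref{dimension} and treat the other two theorems of \cite{BHHQS}. In Theorem~\ref{leaf} we show that attaching a leaf to $P$ does not affect normality. Hall's theorem is the tool, as it is in \cite[Theorem 3.2]{BHHQS}, but we use it to describe the larger semigroup by linear inequalities. This removes the cancellation lemma and the replicated bipartite graphs of the original proof. In Theorem~\ref{standard} we prove the uniqueness of standard expressions \cite[Theorem 4.5]{BHHQS} by identifying the smallest factor. This replaces the induction on the length of the chain $P$ and its separate base case, and it works for every rooted poset $P$. The exchange of values used there appears in \cite{BHHQS} for chains, and for rooted posets in the work of Herzog, Qureshi and Shikama \cite[Section 2]{HQS} on generators of the defining ideal.

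\section{Isotone maps and the semigroup of $K[P,Q]$}

All posets are finite and nonempty. A map $\varphi\colon P\to Q$ is \emph{isotone} if $p\leq p'$ implies $\varphi(p)\leq\varphi(p')$, and $\Hom(P,Q)$ is the set of these maps. Reversing the orders of both $P$ and $Q$ changes neither this set nor the algebra $K[P,Q]$.

Two elements of a poset lie in the same \emph{connected component} if they are joined by a sequence in which consecutive terms are comparable. Hence an isotone map sends each component of $P$ into a single component of $Q$. Also, any map which is constant on each component of $P$ is isotone.

We regard the exponent vector $a_\varphi$ of $u_\varphi$ as a matrix with rows indexed by $P$ and columns indexed by $Q$. Its entries are $1$ in the positions $(p,\varphi(p))$ and $0$ elsewhere. Then $K[P,Q]$ is the semigroup ring of the affine semigroup $H(P,Q)\subset\NN^{P\times Q}$ generated by the $a_\varphi$ with $\varphi\in\Hom(P,Q)$.

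The Krull dimension of an algebra generated by finitely many monomials is the dimension of the $\QQ$-span of their exponent vectors \cite[Lemma 4.2]{St}. Indeed, the Krull dimension is the transcendence degree, and monomials are algebraically independent exactly when their exponent vectors are linearly independent.

\section{The Krull dimension of $K[P,Q]$}

We can now prove the dimension formula.

\begin{Theorem}[{\cite[Theorem 2.1]{BHHQS}}]\label{dimension}
If $P$ has $r$ connected components and $Q$ has $s$ connected components, then
\[
\dim K[P,Q]=|P|(|Q|-s)+rs-r+1.
\]
\end{Theorem}

\begin{proof}
Let $W$ be the space of matrices $w\in\QQ^{P\times Q}$ such that
\begin{equation}\label{zero}
\sum_{p\in P}w(p,\varphi(p))=0\quad\text{for all }\varphi\in\Hom(P,Q).
\end{equation}
It is the orthogonal complement of the $a_\varphi$, so $\dim K[P,Q]=|P||Q|-\dim W$. Let $P_1,\ldots,P_r$ be the components of $P$. We claim that $w\in W$ if and only if
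\begin{enumerate}
\item[(i)] columns of $w$ indexed by the same component of $Q$ are equal, and
\item[(ii)] the sums $c_i=\sum_{p\in P_i}w(p,q)$ do not depend on $q$, and $c_1+\cdots+c_r=0$.
\end{enumerate}

Let $w\in W$, $p\in P$ and $q<q'$. The map with value $q$ on $\{t\in P: t\leq p\}$ and value $q'$ elsewhere is isotone, and it stays isotone when its value at $p$ is raised to $q'$. Subtracting the two equations \eqref{zero} gives $w(p,q)=w(p,q')$, and (i) follows. Next apply \eqref{zero} to a map which is constant on each component of $P$. Changing its value on $P_i$ alone shows that $c_i$ does not depend on $q$, and then \eqref{zero} reads $c_1+\cdots+c_r=0$.

Conversely, assume (i) and (ii). An isotone map $\varphi$ sends $P_i$ into one component of $Q$, so $\sum_{p\in P_i}w(p,\varphi(p))=c_i$. Summing over $i$ gives \eqref{zero}, and the claim is proved.

To specify a matrix satisfying (i) and (ii), first choose $c_1,\ldots,c_{r-1}$ freely, which fixes $c_r$. Then choose one column for each of the $s$ components of $Q$. Its sums over $P_1,\ldots,P_r$ are prescribed, so it has $|P|-r$ free entries. Hence $\dim W=(r-1)+s(|P|-r)$, and
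\[
\dim K[P,Q]=|P||Q|-\dim W=|P|(|Q|-s)+rs-r+1.\qedhere
\]
\end{proof}

\begin{Example}
Let $P=Q=\{1,2,3\}$ with the single relation $1<2$, so that $r=s=2$. Then $W$ consists of the matrices
\[
\begin{pmatrix}
\alpha&\alpha&\beta\\
c-\alpha&c-\alpha&c-\beta\\
-c&-c&-c
\end{pmatrix}
\qquad(\alpha,\beta,c\in\QQ),
\]
and $\dim K[P,Q]=9-3=6$.
\end{Example}

The birational equivalence of \cite[Corollary 2.2]{BHHQS} follows, as it does there, from the pair of maps used for (i).

\begin{Corollary}
Let $Q$ be connected. Then $K[P,Q]$ has the same quotient field as the Segre product of the polynomial rings $K[x_{p,q}: q\in Q]$, $p\in P$.
\end{Corollary}

\begin{proof}
The Segre product is generated by the monomials $u_f$ for all maps $f\colon P\to Q$, isotone or not. The two maps used for (i) show that the quotient field $L$ of $K[P,Q]$ contains $x_{p,q}/x_{p,q'}$ for $q<q'$, and hence for all $q,q'\in Q$. Any $u_f$ is a product of such fractions and the monomial of a constant map, so $u_f\in L$.
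\end{proof}

\section{Leaves and the normality of $K[P,Q]$}

An affine semigroup $H$ with group $\ZZ H$ is \emph{normal} if $a\in\ZZ H$ and $ka\in H$ for some integer $k\geq1$ imply $a\in H$. This is equivalent to the normality of $K[H]$, see \cite[Theorem 6.1.4]{BH}. We also use Hall's theorem \cite{Ha}: finite sets $N_1,\ldots,N_d$ have distinct representatives if $|\bigcup_{i\in I}N_i|\geq|I|$ for all $I\subset\{1,\ldots,d\}$. A \emph{filter} of a poset is an upward closed subset.

\begin{Theorem}[{\cite[Theorem 3.2]{BHHQS}}]\label{leaf}
Suppose that $p'$ has exactly one neighbor $p$ in the Hasse diagram of a poset $P'$, and let $P=P'\setminus\{p'\}$. For every poset $Q$, the algebras $K[P,Q]$ and $K[P',Q]$ are either both normal or both not normal.
\end{Theorem}

\begin{proof}
After reversing all orders if necessary, we have $p<p'$. Put $H=H(P,Q)$ and $H'=H(P',Q)$, and let $e_q$ denote the unit vectors of $\NN^Q$. Then $H'$ is generated by the pairs $(a_\varphi,e_q)$ with $\varphi\in\Hom(P,Q)$ and $\varphi(p)\leq q$. We claim that $H'$ consists of those $(a,b)\in H\times\NN^Q$ which satisfy
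\begin{equation}\label{filter}
\sum_{q\in F}a(p,q)\leq\sum_{q\in F}b(q)\quad\text{for all filters $F\subset Q$, with equality for $F=Q$.}
\end{equation}
(This is an integral version of the criterion for stochastic domination associated with Strassen \cite{Str}.)

The generators of $H'$ satisfy \eqref{filter}, and so do their sums. Conversely, let $(a,b)\in H\times\NN^Q$ satisfy \eqref{filter}. The equality allows us to write $a=a_{\varphi_1}+\cdots+a_{\varphi_d}$ and $b=e_{q_1}+\cdots+e_{q_d}$ with the same $d$. Put $N_i=\{j:\varphi_i(p)\leq q_j\}$. If $F$ is the filter generated by the elements $\varphi_i(p)$ with $i\in I$, then
\[
|I|\leq\sum_{q\in F}a(p,q)\leq\sum_{q\in F}b(q)=\Bigl|\bigcup_{i\in I}N_i\Bigr|.
\]
By Hall's theorem we can renumber the $q_j$ so that $\varphi_i(p)\leq q_i$ for all $i$. Thus $(a,b)\in H'$.

Suppose that $H$ is normal, and let $(a,b)\in\ZZ H'$ with $k(a,b)\in H'$, $k\geq 1$. Then $a\in H$ by normality, $b\in\NN^Q$, and \eqref{filter} holds after division by $k$. Hence $(a,b)\in H'$.

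Suppose that $H'$ is normal, and let $a\in\ZZ H$ with $ka\in H$, $k\geq 1$. The linear map $\iota(a)=(a,a(p,\cdot))$, which repeats row $p$, sends $H$ into $H'$. So $\iota(a)\in\ZZ H'$ and $k\iota(a)\in H'$. It follows that $\iota(a)\in H'$, and therefore $a\in H$.
\end{proof}

\begin{Corollary}[{\cite[Corollaries 1.4 and 3.3]{BHHQS}}]
If the Hasse diagram of $P$ is a forest, then $K[P,Q]$ is normal and Cohen--Macaulay.
\end{Corollary}

\begin{proof}
If $|P|=1$, then $K[P,Q]$ is a polynomial ring. A forest is built from one point by adding leaves and isolated points. Adding a leaf preserves normality by Theorem~\ref{leaf}. For an isolated point the same argument applies, with $p\in P$ arbitrary, since $H'$ is then cut out of $H\times\NN^Q$ by the equality in \eqref{filter} alone. Finally, normal affine semigroup rings are Cohen--Macaulay \cite[Theorem 1]{Ho}.
\end{proof}

\section{Quadratic Gr\"obner bases}

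A poset is \emph{rooted} if the elements below any given element form a chain, and \emph{co-rooted} if the elements above any given element form a chain. Let $J_{P,Q}$ be the kernel of the map $K[y_\varphi:\varphi\in\Hom(P,Q)]\to K[P,Q]$ with $y_\varphi\mapsto u_\varphi$.

We use the monomial order of \cite{BHHQS}. Fix linear extensions $\prec$ of the orders of $P$ and $Q$. Put $y_\varphi<y_\psi$ if $\varphi(p)\prec\psi(p)$ at the first $p$, with respect to $\prec$, where $\varphi$ and $\psi$ differ. Let $<_{\rev}$ be the induced reverse lexicographic order. Of two monomials of equal degree, the smaller one thus has the higher exponent at the smallest variable where they differ. An expression $u_{\varphi_1}\cdots u_{\varphi_d}$ is \emph{standard} if there are no $i<j$ and isotone maps $\varphi',\psi'$ with
\[
u_{\varphi'}u_{\psi'}=u_{\varphi_i}u_{\varphi_j}\quad\text{and}\quad y_{\varphi'}y_{\psi'}<_{\rev}y_{\varphi_i}y_{\varphi_j}.
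\]

The next result is \cite[Theorem 4.5]{BHHQS} when $P$ is a chain.

\begin{Theorem}\label{standard}
If $P$ is rooted and $Q$ is co-rooted, then every monomial $v\in K[P,Q]$ has exactly one standard expression, up to the order of the factors.
\end{Theorem}

\begin{proof}
The expression of $v$ which is smallest for $<_{\rev}$ is standard. For uniqueness let $v\neq1$, and let $y_\mu$ be the smallest variable such that $u_\mu$ divides $v$ in the polynomial ring in the $x_{p,q}$. It suffices to show that $u_\mu$ occurs in every standard expression of $v$, for then we can cancel it and use induction on the degree.

Take a standard expression, and let $u_\varphi$ be its factor with $y_\varphi$ smallest. Suppose that $\varphi\neq\mu$, and let $p$ be the first element where they differ. Then $\mu(p)\prec\varphi(p)$. Since $x_{p,\mu(p)}$ divides $v$, another factor $u_\psi$ has $\psi(p)=\mu(p)$. Let $\varphi'$ and $\psi'$ arise from $\varphi$ and $\psi$ by exchanging their values on the filter $F=\{t\in P:t\geq p\}$.

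To see that $\varphi'$ and $\psi'$ are isotone, we need only check the covering relations $t<t'$ with $t\notin F$ and $t'\in F$. As $P$ is rooted, $t$ and $p$ are comparable, which forces $t<p=t'$. Then $\varphi(t)=\mu(t)\leq\mu(p)=\psi(p)$. Thus $\psi(p)$ and $\varphi(p)$ both lie above $\varphi(t)$, and they are comparable because $Q$ is co-rooted. Since $\psi(p)\prec\varphi(p)$, we obtain
\[
\varphi(t)\leq\psi(p)\quad\text{and}\quad\psi(t)\leq\psi(p)<\varphi(p),
\]
which are the two required inequalities.

Now $u_{\varphi'}u_{\psi'}=u_\varphi u_\psi$. The map $\varphi'$ agrees with $\varphi$ before $p$, and $\varphi'(p)\prec\varphi(p)$. So $y_{\varphi'}<y_\varphi\leq y_\psi$, whence $y_{\varphi'}y_{\psi'}<_{\rev}y_\varphi y_\psi$. This is impossible in a standard expression.
\end{proof}

Case (b) of the following consequence is \cite[Corollary 4.6]{BHHQS}.

\begin{Corollary}
The ideal $J_{P,Q}$ has a quadratic Gr\"obner basis if
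\begin{itemize}
\item[\textup{(a)}] $P$ is rooted and $Q$ is co-rooted, or vice versa; or
\item[\textup{(b)}] $P$ is a chain and each component of $Q$ is rooted or co-rooted.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) After reversing both orders if necessary, Theorem~\ref{standard} applies. A monomial in the initial ideal of $J_{P,Q}$ is not the smallest one with its image in $K[P,Q]$, so by the theorem it gives an expression which is not standard. It is therefore divisible by the initial monomial of a quadratic binomial of $J_{P,Q}$.

(b) Every isotone map sends $P$ into one component $Q_j$ of $Q$, and different components involve disjoint sets of variables $x_{p,q}$ and $y_\varphi$. Hence the union of the quadratic Gr\"obner bases of the ideals $J_{P,Q_j}$ given by (a) is a Gr\"obner basis of $J_{P,Q}$ for a product order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHHQS} M.~Bigdeli, J.~Herzog, T.~Hibi, A.~A.~Qureshi and A.~Shikama, Isotonian algebras, Nagoya Math. J. {\bf 230} (2018), 83--101. Statements and proofs are cited from the version arXiv:1512.01973.

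\bibitem{BH} W.~Bruns and J.~Herzog, Cohen--Macaulay Rings, revised edition, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1998.

\bibitem{EHM} V.~Ene, J.~Herzog and F.~Mohammadi, Monomial ideals and toric rings of Hibi type arising from a finite poset, European J. Combin. {\bf 32} (2011), 404--421.

\bibitem{FGH} G.~Fl{\o}ystad, B.~M.~Greve and J.~Herzog, Letterplace and co-letterplace ideals of posets, arXiv:1501.04523.

\bibitem{Ha} P.~Hall, On representatives of subsets, J. London Math. Soc. {\bf 10} (1935), 26--30.

\bibitem{HQ} J.~Herzog and A.~A.~Qureshi, Persistence and stability properties of powers of ideals, arXiv:1208.4684.

\bibitem{HQS} J.~Herzog, A.~A.~Qureshi and A.~Shikama, On the relations of isotonian algebras, Proc. Amer. Math. Soc. {\bf 145} (2017), 4119--4126; arXiv:1609.00595.

\bibitem{Hi} T.~Hibi, Distributive lattices, affine semigroup rings and algebras with straightening laws, in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. {\bf 11}, North-Holland, Amsterdam, 1987, 93--109.

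\bibitem{Ho} M.~Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem{Str} V.~Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. {\bf 36} (1965), 423--439.

\bibitem{St} B.~Sturmfels, Gr\"obner Bases and Convex Polytopes, University Lecture Series {\bf 8}, Amer. Math. Soc., Providence, RI, 1996.

\end{thebibliography}
\end{document}
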